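\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\class}[1]{\mathcal{#1}}
\newcommand{\GF}{\mathcal{GF}}
\newcommand{\GC}{\mathcal{GC}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short construction of the Gorenstein flat model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{abelian model structure, Gorenstein flat, cotorsion module}

\begin{abstract}
Gillespie proved that the Gorenstein flat modules over a right coherent ring are the cofibrant objects of an abelian model structure. We give a short proof that assumes no earlier result on Gorenstein flat modules and no theorem for merging two cotorsion pairs. It rests on the fact that, among cotorsion modules, being Gorenstein cotorsion is a two-out-of-three property. An additional argument extends the proof to all rings, recovering a theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek without singular compactness.
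\end{abstract}

\maketitle

\section{introduction}

Abelian model structures give a way to attach a stable module category to a ring that is far from quasi-Frobenius. For a right coherent ring $R$, Gillespie did this in~\cite[Theorem~3.3]{G-flat} by constructing the \textbf{Gorenstein flat model structure} on left $R$-modules. It has the Gorenstein flat modules as cofibrant objects and the cotorsion modules as fibrant objects. Our aim is to give a simpler proof of his theorem, which is Theorem~\ref{thm-main} below.

The original proof has three layers. First, the Gorenstein flat modules are the left half of a complete hereditary cotorsion pair. This is a theorem of Enochs, Jenda and L\'opez-Ramos~\cite{EJL}, and it includes closure properties, such as closure under extensions, that are not visible from the definition; see also Holm~\cite{Holm}. Second, this pair has the same core as the flat cotorsion pair. Third, the main theorem of~\cite{G-triples} produces a thick class of trivial objects from the two pairs. A different argument for the second layer was found by Estrada, Iacob and P\'erez~\cite[Proposition~4.1]{EIP} and adapted to sheaves in~\cite[Lemma~2.3]{CET}, but both papers keep the other two layers. \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite[Section~4]{SS} obtained the model structure over every ring. Their trivial objects are the right orthogonal of the projectively coresolved Gorenstein flat modules, which they study by means of a new singular compactness theorem. The recent construction of flat models in~\cite{DLLM} builds on their work.

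We use none of these theorems. Our starting point is that a cotorsion module $C$ is Gorenstein cotorsion exactly when certain complexes $\Hom_R(F,C)$ are exact, and that exactness is a two-out-of-three property. Two pushouts carry this property from cotorsion modules to all modules, which yields the thick class. The model structure then exists before we know what its cofibrant objects are. To identify them, note that a cofibrant module embeds, with cofibrant cokernel, in a trivially cofibrant one, that is, in a flat module. Iterating shows that it is Gorenstein flat. So the first two layers become corollaries, and the third is not needed.

Section~\ref{sec-prelims} lists the general facts we assume, and Section~\ref{sec-model} contains the entire proof. Coherence enters only in Lemma~\ref{lemma-flat-cotorsion}. In Section~\ref{sec-all-rings}, which is not needed for Gillespie's theorem, we prove that lemma for any ring.

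\section{preliminaries}\label{sec-prelims}

Throughout, $R$ is a ring with identity. Modules are left $R$-modules unless we say otherwise, and $R$-Mod is the category they form.

\subsection{Cotorsion pairs and Hovey triples}
We write $\class{S}^\perp$ and ${}^\perp\class{S}$ for the right and left orthogonals of a class $\class{S}$ with respect to $\Ext^1_R$. A \textbf{cotorsion pair} $(\class{A},\class{B})$ consists of classes with $\class{A}^\perp=\class{B}$ and ${}^\perp\class{B}=\class{A}$, and its \textbf{core} is $\class{A}\cap\class{B}$. It is \textbf{complete} if each module embeds in a member of $\class{B}$ with cokernel in $\class{A}$, and is a quotient of a member of $\class{A}$ with kernel in $\class{B}$. It is \textbf{hereditary} if $\class{B}$ is closed under cokernels of monomorphisms. By dimension shifting, this holds if and only if $\class{A}$ is closed under kernels of epimorphisms.

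The flat modules $\class{F}$ and the \textbf{cotorsion} modules $\class{C}=\class{F}^\perp$ form a complete hereditary cotorsion pair~\cite{BEE}. We will also use the three standard facts from which this is proved. A \textbf{filtration} of a module $T$ is a continuous well-ordered chain of submodules $T_\alpha$ with $T_0=0$ and union $T$. Its \textbf{factors} are the modules $T_{\alpha+1}/T_\alpha$.
\begin{enumerate}
\item[(A)] Any module over a ring $\Lambda$ has a filtration by pure submodules whose factors have cardinality at most $|\Lambda|+\aleph_0$. (Iterate~\cite[Lemma~5.3.12]{EJ}.)
\item[(B)] If $\Ext^1_R(-,N)$ vanishes on the factors of a filtration of $T$, then it vanishes on $T$. (Eklof's lemma~\cite[Lemma~6.2]{GT}.)
\item[(C)] If $\class{B}=\class{S}^\perp$ for a set $\class{S}$, then $({}^\perp\class{B},\class{B})$ is a complete cotorsion pair. (The Eklof--Trlifaj theorem~\cite[Theorem~6.11]{GT}.)
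\end{enumerate}

A class is \textbf{thick} if it is closed under direct summands and has the two-out-of-three property for short exact sequences. A \textbf{Hovey triple} $(\class{Q},\class{W},\class{R})$ is a triple of classes such that $\class{W}$ is thick and both $(\class{Q}\cap\class{W},\class{R})$ and $(\class{Q},\class{W}\cap\class{R})$ are complete cotorsion pairs. By Hovey's correspondence~\cite[Theorem~2.2]{Hovey}, it determines an abelian model structure with cofibrant objects $\class{Q}$, trivial objects $\class{W}$ and fibrant objects $\class{R}$. We call the model structure hereditary when both pairs are.

\subsection{Character modules}
The functor $M\mapsto M^+=\Hom_\Z(M,\mathbb{Q}/\Z)$ preserves and reflects exactness. For a right module $E$ there are natural isomorphisms
\begin{gather*}
\Hom_R(M,E^+)\cong(E\otimes_RM)^+\cong\Hom_R(E,M^+),\\
\Ext^1_R(M,E^+)\cong\Tor_1^R(E,M)^+.
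\end{gather*}
Thus $E^+$ is always cotorsion, and $M$ is flat exactly when $M^+$ is injective. A submodule $U\subseteq M$ is pure exactly when $M^+\to U^+$ splits. In particular, $M$ is pure in $M^{++}$, and pure quotients of flat modules are flat. See~\cite{EJ} for these facts. Finally, if $R$ is right coherent, then $I^+$ is flat for each injective right module $I$~\cite[Theorem~2.2]{Fieldhouse}.

\subsection{Gorenstein flat modules}
Here we need only the definitions.

\begin{definition}
An exact complex $F$ of flat modules is a \textbf{complete flat resolution} if $I\otimes_RF$ is exact for each injective right module $I$. The cycle modules $Z_nF$ of such complexes make up the class $\GF$ of \textbf{Gorenstein flat} modules. The members of $\GC=\GF^\perp$ are \textbf{Gorenstein cotorsion}.
\end{definition}

The complexes $0\to N\xrightarrow{1}N\to0$ with $N$ flat show that $\class{F}\subseteq\GF$, and so $\GC\subseteq\class{C}$.

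\section{The Gorenstein flat model structure}\label{sec-model}

In this section $R$ is right coherent. We prove three lemmas about $\GC$, then construct the trivial objects, and identify the cofibrant objects last. Part~(1) of the first lemma is~\cite[Lemma~3.1]{G-flat}, which we reprove directly. Part~(2) drives the rest of the argument.

\begin{lemma}\label{lemma-two-of-three}
The class $\GC$ has the following properties.
\begin{enumerate}
\item A cotorsion module $C$ lies in $\GC$ if and only if $\Hom_R(F,C)$ is exact for each complete flat resolution $F$.
\item If two terms of a short exact sequence of cotorsion modules lie in $\GC$, so does the third.
\item $I^+\in\GC$ for each injective right module $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex $\Hom_R(F,C)$ is exact if and only if each restriction map $\Hom_R(F_n,C)\to\Hom_R(Z_nF,C)$ is onto. Since $\Ext^1_R(F_n,C)=0$, the cokernel of this map is $\Ext^1_R(Z_{n-1}F,C)$. This proves~(1). As each $F_n$ is flat, $\Hom_R(F,-)$ takes a short exact sequence of cotorsion modules to a short exact sequence of complexes, so (1) implies~(2). It also implies~(3), because $I^+$ is cotorsion and $\Hom_R(F,I^+)\cong(I\otimes_RF)^+$.
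\end{proof}

Next is the double dual argument from~\cite[Proposition~3.2]{G-flat}; compare also~\cite[Proposition~3.22]{Holm}.

\begin{lemma}\label{lemma-flat-cotorsion}
Every flat cotorsion module $N$ lies in $\GC$.
\end{lemma}

\begin{proof}
Since $N^+$ is injective, $N^{++}$ lies in $\GC$, and it is flat by coherence. Its pure quotient $N^{++}/N$ is then flat. As $N$ is cotorsion, it is a summand of $N^{++}$.
\end{proof}

For the third lemma we combine purification, which was applied to Gorenstein flat modules in~\cite{EL}, with the periodic resolutions of~\cite{BM}.

\begin{lemma}\label{lemma-complete}
$({}^\perp\GC,\GC)$ is a complete cotorsion pair.
\end{lemma}

\begin{proof}
Let $\Lambda=R[x]/(x^2)$. Call a $\Lambda$-module $T$ \emph{good} if
$$T_\bullet=\cdots\xrightarrow{x}T\xrightarrow{x}T\xrightarrow{x}\cdots$$
is a complete flat resolution over $R$. In that case $xT\in\GF$. Each Gorenstein flat module $Z_nF$ is a summand of such an $xT$: take $T=\bigoplus_mF_m$, with $x$ acting as the differential. Now $T$ is good if and only if $T^+$ is injective over $R$ and $\Hom_R(E,T_\bullet^+)$ is exact for $E=R$ and for all injective $E$. A pure $\Lambda$-submodule $U\subseteq T$ gives a $\Lambda$-isomorphism $T^+\cong U^+\oplus(T/U)^+$. So pure submodules and pure quotients of good modules are good.

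Filter a good $\Lambda$-module $T$ as in~(A). Then all $T_\alpha$ and $T_{\alpha+1}/T_\alpha$ are good. Purity gives $T_\alpha\cap xT_{\alpha+1}=xT_\alpha$, so the modules $xT_\alpha$ form a filtration of $xT$ with factors $x(T_{\alpha+1}/T_\alpha)$. These are Gorenstein flat modules of cardinality at most $|R|+\aleph_0$. If $\class{S}$ is a set of representatives for all such modules, then $\GC=\class{S}^\perp$ by~(B), and (C) applies.
\end{proof}

\begin{definition}
A \textbf{replacement} of a module $M$ is a cotorsion module $C\supseteq M$ with $C/M$ flat. Let $\class{W}$ be the class of modules that have a replacement in $\GC$.
\end{definition}

Every module has a replacement, since $(\class{F},\class{C})$ is complete. The two pushouts in the next proof are those of Schanuel's lemma and the horseshoe lemma. For related constructions of thick classes, see~\cite[Section~1.4]{Becker} and~\cite{G-triples}.

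\begin{proposition}\label{prop-thick}
The class $\class{W}$ is thick, $\class{F}\subseteq\class{W}$, and $\class{W}\cap\class{C}=\GC$.
\end{proposition}

\begin{proof}
We first show that membership in $\class{W}$ may be tested on any replacement. Let $C$ and $D$ be replacements of $M$, with $D\in\GC$. Let $P$ be the pushout of $C\leftarrow M\to D$, and let $E$ be a replacement of $P$. Then $E/C$ is cotorsion because $C$ and $E$ are, and it is flat because $P/C\cong D/M$ and $E/P$ are. So $E/C\in\GC$ by Lemma~\ref{lemma-flat-cotorsion}, and likewise $E/D\in\GC$. Lemma~\ref{lemma-two-of-three}(2) now gives $E\in\GC$, and then $C\in\GC$.

A cotorsion module is a replacement of itself, so $\class{W}\cap\class{C}=\GC$. A replacement of a flat module is flat cotorsion, so $\class{F}\subseteq\class{W}$. The direct sum of replacements of $M$ and $N$ is a replacement of $M\oplus N$, so $\class{W}$ is closed under summands.

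Finally, let $0\to M'\to M\to M''\to0$ be exact. Choose a replacement $C'$ of $M'$, form the pushout $P$ of $C'\leftarrow M'\to M$, and choose a replacement $C$ of $P$. Since $P/M\cong C'/M'$ is flat, $C$ is a replacement of $M$. The cotorsion module $C/C'$ contains $P/C'\cong M''$ with flat quotient $C/P$, so it is a replacement of $M''$. All three cases of the two-out-of-three property follow by applying Lemma~\ref{lemma-two-of-three}(2) to $0\to C'\to C\to C/C'\to0$.
\end{proof}

\begin{theorem}[Gillespie]\label{thm-main}
For a right coherent ring $R$ there is a hereditary abelian model structure on $R$-Mod in which a module is
\begin{itemize}
\item cofibrant if and only if it is Gorenstein flat,
\item fibrant if and only if it is cotorsion,
\item trivially cofibrant if and only if it is flat,
\item trivially fibrant if and only if it is Gorenstein cotorsion.
\end{itemize}
Moreover, these conditions on a module $M$ are equivalent:
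\begin{enumerate}
\item $M$ is trivial.
\item There is an exact sequence $0\to M\to C\to F\to0$ with $C\in\GC$, $F\in\class{F}$.
\item There is an exact sequence $0\to C\to F\to M\to0$ with $C\in\GC$, $F\in\class{F}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition~(2) is the definition of $\class{W}$. Every module $M$ has an exact sequence $0\to C\to F\to M\to0$ with $F$ flat and $C$ cotorsion. For any such sequence, Proposition~\ref{prop-thick} shows that $M\in\class{W}$ if and only if $C\in\GC$. So (3) also describes $\class{W}$.

Put $\class{Q}={}^\perp\GC$, so that $\class{F}\subseteq\GF\subseteq\class{Q}$. If $M\in\class{Q}\cap\class{W}$, then the sequence in~(3) splits and $M$ is flat. Hence $\class{Q}\cap\class{W}=\class{F}$. By Lemma~\ref{lemma-complete} and Proposition~\ref{prop-thick}, $(\class{Q},\class{W},\class{C})$ is a Hovey triple with cotorsion pairs $(\class{F},\class{C})$ and $(\class{Q},\GC)$. It is hereditary, as $\class{C}$ and $\GC=\class{W}\cap\class{C}$ are closed under cokernels of monomorphisms.

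It remains to see that each $M\in\class{Q}$ is Gorenstein flat. Lemma~\ref{lemma-complete} gives an exact sequence $0\to M\to N\to M'\to0$ with $N\in\GC$ and $M'\in\class{Q}$. Here $N\in\class{Q}\cap\class{W}=\class{F}$, because the orthogonal class $\class{Q}$ is closed under extensions. Repeat this with $M'$, and so on, and splice the result with a projective resolution of $M$. We get an exact complex $F$ of flat modules with $M$ among its cycle modules, and by heredity every $Z_nF$ lies in $\class{Q}$. For an injective right module $I$, Lemma~\ref{lemma-two-of-three}(3) gives
$$\Tor_1^R(I,Z_nF)^+\cong\Ext^1_R(Z_nF,I^+)=0\quad\text{for all }n.$$
So $I\otimes_RF$ is exact and $M\in\GF$.
\end{proof}

The facts from~\cite{EJL,Holm,G-flat} on which the original proof was based can now be read off from the Hovey triple $(\GF,\class{W},\class{C})$.

\begin{corollary}\label{cor-pair}
$(\GF,\GC)$ is a complete hereditary cotorsion pair with core $\class{F}\cap\class{C}$. In particular, $\GF$ is closed under extensions, direct summands and kernels of epimorphisms.
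\end{corollary}

\section{Arbitrary rings}\label{sec-all-rings}

Now let $R$ be any ring. All of Section~\ref{sec-model} still applies except the proof of Lemma~\ref{lemma-flat-cotorsion}, which we replace here. The tools are familiar: factorization through complexes of finitely generated free modules as in~\cite{Neeman}, homotopy colimits as in~\cite{AJS}, and the vanishing of derived limits on pro-zero systems as in~\cite{Mardesic}.

\begin{lemma}\label{lemma-lazard}
Any complex $F$ of flat modules is a direct limit $\varinjlim_{i\in J}P^i$ of complexes of finitely generated free modules, where each element of the directed poset $J$ has finitely many predecessors.
\end{lemma}

\begin{proof}
Call a complex $X$ \emph{small} if its terms are finitely presented and $X_n=0$ for $n\gg0$. Any chain map $f\colon X\to F$ with $X$ small factors as $X\xrightarrow{u}P\xrightarrow{v}F$ with $P$ small and degreewise free. Indeed, start with $P_n=0$ for large $n$, and suppose that the factorization has been built in degrees above $n$. Let $Y$ be the quotient of $X_n\oplus P_{n+1}$ by all $(da,-ua)$ and $(0,db)$, where $a\in X_{n+1}$ and $b\in P_{n+2}$. Since $Y$ is finitely presented and $F_n$ is flat, the map $(f,dv)\colon Y\to F_n$ factors through a finitely generated free module $P_n$. This extends the factorization to degree $n$.

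Consider the essentially small category of all maps $P\to F$ with $P$ small and degreewise free. It has finite direct sums, and factoring the cokernel of the difference of two parallel arrows shows that it is filtered. Its colimit maps onto $F$, since each element of $F_n$ is hit by a map from a complex $0\to R\xrightarrow{1}R\to0$. It also maps injectively: if $b\in P_n$ goes to zero in $F$, factor the quotient of $P$ by the subcomplex that $b$ generates. Finally, a small filtered category receives a cofinal functor from a directed poset $K$~\cite[Theorem~1.5]{AR}. Let $J$ be the poset of finite subsets of $K$. Choosing upper bounds recursively gives a monotone cofinal map $J\to K$.
\end{proof}

\begin{proposition}\label{prop-all-rings}
Over any ring, every flat cotorsion module $N$ lies in $\GC$.
\end{proposition}

\begin{proof}
Let $F=\varinjlim P^i$ be a complete flat resolution, written as in Lemma~\ref{lemma-lazard}. By Lemma~\ref{lemma-two-of-three}(1) we must show that $\Hom_R(F,N)$ is exact.

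\emph{Step 1: passing to the homotopy colimit.} Let $B$ be the direct sum totalization of the double complex
$$B_{p,q}=\bigoplus_{i_0\le\dots\le i_p}P^{i_0}_q\qquad(p\ge0,\ q\in\Z),$$
whose differential in the $p$ direction is the alternating sum of the face maps. It has an augmentation $B\to F$. For a right module $E$, the filtration of $E\otimes_RB$ by $p$ is bounded below and exhaustive, so its spectral sequence converges. The second page consists of the derived direct limits of the systems $H_q(E\otimes_RP^i)$. Since direct limits are exact, $E\otimes_RB\to E\otimes_RF$ is a quasi-isomorphism. Thus the cone of $B\to F$ is a complex of flat modules that is exact after tensoring with any $E$; that is, it is exact with flat cycle modules. As $N$ is cotorsion, $\Hom_R(-,N)$ leaves this cone exact. So it suffices to show that $\Hom_R(B,N)$ is exact.

\emph{Step 2: the cohomology systems are pro-zero.} Fix $q$, and consider the inverse system $A_j=H^q\Hom_R(P^j,N)$. Given $i\in J$, embed $A_i$ in a divisible group $D$. The right module $I=\Hom_\Z(N,D)$ is injective because $N$ is flat. The natural isomorphisms $I\otimes_RP^j\cong\Hom_\Z(\Hom_R(P^j,N),D)$ give
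$$\varinjlim_j\Hom_\Z(A_j,D)\cong\varinjlim_jH_q(I\otimes_RP^j)\cong H_q(I\otimes_RF)=0.$$
So the composite $A_j\to A_i\hookrightarrow D$ is zero for some $j\ge i$, and then $A_j\to A_i$ is zero. By recursion on the number of predecessors of $i$, we may take $j=\varphi i$ for a monotone map $\varphi\colon J\to J$.

\emph{Step 3: exactness.} The complex $\Hom_R(B,N)$ is the product totalization of $\Hom_R(B_{p,q},N)$. Taking cohomology in the $q$ direction leaves, for each $q$, a complex with terms $\prod_{i_0\le\dots\le i_p}A_{i_0}$ and the usual coboundary $\delta$. The prism operator
$$(sc)(i_0,\dots,i_{p-1})=\sum_{k=0}^{p-1}(-1)^kc(i_0,\dots,i_k,\varphi i_k,\dots,\varphi i_{p-1})$$
satisfies $(\delta s+s\delta)c=c'-c$, where $c'(i_0,\dots,i_p)$ is the image of $c(\varphi i_0,\dots,\varphi i_p)$ in $A_{i_0}$. By Step~2 we have $c'=0$, so these complexes are exact. Consequently, a cocycle of $\Hom_R(B,N)$ that vanishes in the columns $p<k$ can be made to vanish in the columns $p\le k$ by subtracting the coboundary of a cochain supported in columns $k-1$ and $k$. Do this for $k=0,1,2,\dots$ in turn. Each column meets at most two of the correcting cochains, so their sum exists in the product totalization. Its coboundary is the original cocycle.
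\end{proof}

\begin{corollary}[\v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{SS}]
Theorem~\ref{thm-main} and Corollary~\ref{cor-pair} hold over every ring.
\end{corollary}

\begin{proof}
Use Proposition~\ref{prop-all-rings} in place of Lemma~\ref{lemma-flat-cotorsion} in Section~\ref{sec-model}.
\end{proof}

\end{document}
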